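\documentclass[12pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Vect}{\mathsf{Vect}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\fb}{\widehat{\partial}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\hA}{\widehat{A}}
\newcommand{\hO}{\widehat{\OO}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
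\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{introthm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{df}[prop]{Definition}
\theoremstyle{definition}
\newtheorem{rmk}[prop]{Remark}
\numberwithin{equation}{section}
\newenvironment{pf}[1][Proof]{\par\noindent\textit{#1:} }{\hfill$\Box$\par\medskip}

\begin{document}

\title{\textbf{Flat connections and the formal boundary:\\ a direct approach}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a smooth variety of dimension $d$ in characteristic zero. Pantev and To\"en proved that the restriction of flat bundles from $X$ to its formal boundary carries a $(3-2d)$-shifted Lagrangian structure, and that its fibers are derived quasi-algebraic spaces.

We give short proofs of both theorems. The first comes from Serre duality and the trace form on $BGL_r$. The second comes from an estimate for an ordinary differential operator, which yields more: the fibers are derived algebraic spaces locally of finite presentation. This settles a question left open in their paper.
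\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

This paper returns to the two main theorems of Pantev and To\"en in \cite{pt}. The setting is a smooth variety $X$ of dimension $d$ over a field $k$ of characteristic zero, with a smooth compactification $\Xb$ whose boundary $D$ is a simple normal crossings divisor. Completing $\Xb$ along $D$ and then deleting $D$ produces the \emph{formal boundary} $\fb X$. Flat bundles restrict to it, and this defines a morphism of derived stacks
$$
\R:\Vect^\nabla(X)\longrightarrow \Vect^\nabla(\fb X).
$$
These stacks are usually not algebraic. As in \cite{pt}, the non-degeneracy of forms is therefore tested at field valued points (Definition~\ref{d:lag}).

\begin{introthm}\label{t:1}
Both stacks are infinitesimally cartesian and have perfect tangent complexes at all field valued points. The stack $\Vect^\nabla(\fb X)$ has a canonical $(3-2d)$-shifted symplectic form, for which $\R$ has a canonical Lagrangian structure.
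\end{introthm}

\noindent
The proof regards functions on $\fb X$ as an exact functor of a vector space $M$ of coefficients. When $M$ is a module over a test algebra, this functor computes deformations. When $M$ is the de Rham complex of the test algebra, it transgresses the trace form of $BGL_r$. Poincar\'e duality becomes an isomorphism of functors of $M$, and follows from Serre duality on $\Xb$ with no topology or ind-pro structure on cohomology.

The second theorem concerns flat bundles on $X$ framed by a fixed $V_\infty\in\Vect^\nabla(\fb X)(k)$. As in \cite[Theorem~6.1]{pt} we exclude proper components, on which there is no framing to rigidify the objects.

\begin{introthm}\label{t:2}
Suppose that $X$ has no proper component. The fiber $\Vect^\nabla_{V_\infty}(X)$ of $\R$ at $V_\infty$ is a derived algebraic space, locally of finite presentation over $k$, with affine diagonal. In particular it is a derived quasi-algebraic space.
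\end{introthm}

\noindent
The last sentence is the statement of \cite{pt}. The stronger assertion is left open at the end of Section~6 there, and we know of no earlier proof. It turns out to be the easier one to prove. A framing is determined by its jet of some fixed order along $D$, and the jets which prolong to framings form a closed substack of an ordinary moduli stack of sheaves on $\Xb$.

\subsection*{Notation and conventions}
\addcontentsline{toc}{subsection}{Notation and conventions}

\begin{description}
\item[$j:X\hookrightarrow\Xb$] - the fixed compactification. We take $X$ connected; the general case is a product over the components.
\item[$B$] - a cdga, always connective and over $k$. An unadorned $\otimes$ between vector spaces is over $k$, and $Y_B=Y\times\Spec B$.
\item[$U=\Spec A$] - a \emph{chart}: an affine scheme \'etale over $\Xb$, admitting \'etale coordinates, on which $D$ has an equation $t$. We put $U^\circ=\Spec A[1/t]$ and $\hA=\lim_n A/t^n$.
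\item[$\DR(N)$] - the de Rham complex of a $\D$-module $N$, placed in degrees $0,\dots,d$.
\item[$|C|$] - the underlying space of a complex $C$.
\item[$\Vect$] - the Artin stack $\coprod_r BGL_r$.
\end{description}
Complexes are graded cohomologically. Limits and fibers of complexes or spaces are homotopical. Results of \cite{pt} are numbered as in the arXiv version dated September 2021.

\section{A brief review of earlier work}

We first recall how the two theorems were obtained, and say where the ingredients of the new proofs come from.

In \cite{pt} the cohomology of $\fb X$ is made into a Tate module, and duality is proved in that category. The closed form and its null-homotopy are supplied by a theorem of To\"en on stacks of rigid tensor categories \cite{to}. Quasi-algebraicity is deduced from a new variant of the Artin--Lurie criterion, proved by means of Popescu's theorem. Checking its hypotheses takes a generic finiteness theorem for families of holonomic $\D$-modules, and a resolution theorem of Mochizuki. None of these tools is used below.

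Three ideas of \cite{pt} are kept, and we reprove what we need of them. They are the reduction of de Rham duality to coherent duality by the Hodge filtration, the observation that a framing makes the cotangent complex perfect, and the extension of framed bundles to $\Xb$ by formal gluing.

Our closed form is an instance of the transgression of \cite{ptvv}, in the version with boundary due to Calaque \cite{ca}. Algebraic cohomology with compact supports goes back to Deligne \cite{de}; for de Rham duality see \cite{bcf}. The estimate of Lemma~\ref{l:ode} is the classical use of the indicial polynomial (compare \cite{ma}). Finite determinacy on a formal disc was studied by Babbitt and Varadarajan \cite{bv}, and applied to moduli by Raskin \cite{ra}, whose work is the closest precedent for Section~\ref{s:det}. Mochizuki \cite{mo} has recently proved boundedness for flat bundles of bounded irregularity. That is a different finiteness question, and we do not use it.

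\section{The formal boundary with coefficients}

In this section we define the two moduli functors, write them as limits of values of $\Vect$, and prove Poincar\'e duality.

\subsection{Flat bundles}

For a chart $U$ and a $k$-vector space $M$ put
$$
\OO^X_U(M)=A[1/t]\otimes M,\qquad
\hO_U(M)=\lim_n\,(A/t^n\otimes M),\qquad
\OO^\partial_U(M)=\hO_U(M)[1/t].
$$
By the Artin--Rees lemma, $N\mapsto\lim_n(N/t^nN\otimes M)$ is exact on finite $\hA$-modules. Hence it equals $N\otimes_{\hA}\hO_U(M)$, and $\hO_U(M)$ is flat over $\hA$.

Let $\bullet$ stand for $X$ or $\partial$. Then $\OO^\bullet_U$ is an exact lax symmetric monoidal functor from vector spaces to $\D_{U^\circ}$-modules which are flat over $A[1/t]$. We apply it to complexes term by term. It preserves quasi-isomorphisms and takes cdga to cdga.

\begin{df}\label{d:moduli}
Let $\M_\bullet(B)$ be the limit, over all charts $U$, of the spaces of those $\OO^\bullet_U(B)$-modules in the derived category of $\D_{U^\circ}$-modules which are finitely generated projective over $\OO^\bullet_U(B)$. We set $\Vect^\nabla(X)=\M_X$ and $\Vect^\nabla(\fb X)=\M_\partial$. The map $\R$ is extension of scalars along $\OO^X_U(B)\to\OO^\partial_U(B)$.
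\end{df}

\begin{rmk}
In \cite{pt} the same stacks are written with graded mixed modules. The translation is the standard Koszul duality between complexes of $\D$-modules and graded mixed modules over the de Rham algebra which are induced from weight zero (see \cite[Theorem~A]{tv}). It takes $\OO^\partial_U(B)$ to the algebra called $\widehat{\mathbf{DR}}{}^o_B(U)$ in \cite{pt}. Compatible systems on charts amount to sheaves of modules by \cite[Proposition~3.23]{hpv}, and we read ``locally free of finite rank'' as finitely generated projective on charts. These facts serve only to match the definitions.
\end{rmk}

For $E\in\M_\bullet(B)$ and a $B$-module $M$ define
$$
\HH_\bullet(E;M)=\lim_U\ \DR\big(E_U\otimes_{\OO_U^\bullet(B)}\OO_U^\bullet(M)\big).
$$
This is unchanged if $E$ is pulled back to a $B$-algebra over which $M$ is a module. For the trivial bundle we write $\HH_\bullet(M)$, which makes sense for any complex $M$.

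If $E\in\M_X(B)$, then $\HH_X(E;M)=\HH(E)\otimes_BM$, where $\HH(E)$ is the usual de Rham cohomology of $E$ relative to $B$. In this case we abbreviate $\HH_\partial(\R E;M)$ to $\HH_\partial(E;M)$, and define cohomology with compact supports by the fiber sequence
\begin{equation}\label{e:triangle}
\HH_c(E;M)\longrightarrow\HH_X(E;M)\longrightarrow\HH_\partial(E;M).
\end{equation}

\subsection{Flat bundles as crystals}

For a smooth affine $Y$, complexes of $\D_Y$-modules are the same as crystals \cite[\S\S1.3, 5.5]{gr}. That is, their symmetric monoidal $\infty$-category is the limit of the categories of $S$-modules, indexed by the discrete $k$-algebras $S$ of finite type with a map $x:\Spec S_{\rm red}\to Y$. The de Rham complex of $N$ is $\lim_x x^*N$.

Let $I$ be the category of triples $i=(U,S,x)$, with $U$ a chart and $x:\Spec S_{\rm red}\to U^\circ$. Put
$$
\Lambda_i^\bullet(M)=x^*\OO^\bullet_U(M)=S\otimes_{A[1/t]}\OO^\bullet_U(M).
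$$
The last formula uses a lift of $x$ to $S$, and the connection identifies the results for different lifts. By flatness, $\Lambda^\bullet_i$ is an exact lax symmetric monoidal endofunctor of vector spaces. Since projectivity is preserved by pull-back and can be tested on $x=\mathrm{id}$, we obtain
\begin{equation}\label{e:limit}
\M_\bullet(B)\simeq\lim_{i\in I}\Vect(\Lambda_i^\bullet B),\qquad
\HH_\bullet(E;M)\simeq\lim_{i\in I}\ E_i\otimes_{\Lambda^\bullet_iB}\Lambda^\bullet_iM .
\end{equation}
These identifications respect $\R$ and cup products.

\subsection{Duality}

Let $\OO^c_U(M)$ be the fiber of $\OO^X_U(M)\to\OO^\partial_U(M)$.

\begin{lem}\label{l:c}
There is a natural map $\OO^c_U(M)\to A\otimes M$ of complexes of $\D_U$-modules which induces an equivalence $\OO^c_U(M)\simeq\RHom_A(A[1/t],A\otimes M)$.
\end{lem}

\begin{pf}
Let $C$ be the fiber of $A\otimes M\to\hO_U(M)$. This map is bijective modulo $t$, and $t$ is injective on both sides. So $t$ is invertible on $C$, and $C\simeq C[1/t]=\OO^c_U(M)$. The functor $\RHom_A(A[1/t],-)$ fixes $C$ and kills the $t$-complete complex $\hO_U(M)$.
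\end{pf}

The de Rham cohomology of $\Xb$ has a canonical trace to $k[-2d]$, which restricts to the Serre trace on $R\Gamma(\Xb,\omega_{\Xb})[-d]$. With the lemma it gives natural maps
$$
\textstyle\int:\HH_c(M)\to R\Gamma(\Xb,\Omega^*_{\Xb})\otimes M\to M[-2d],\qquad
\res:\HH_\partial(M)\to\HH_c(M)[1]\xrightarrow{\int}M[1-2d].
$$
By \eqref{e:triangle}, the restriction of $\res$ to $\HH_X(M)$ has a canonical null-homotopy.

\begin{prop}\label{p:dual}
For every cdga $B$, every $E\in\M_X(B)$ and every $B$-module $M$, cup product followed by $\int$ induces an equivalence
$$
\HH_c(E^\vee;M)\simeq\RHom_B(\HH(E),M)[-2d].
$$
\end{prop}

\begin{pf}
Cup product respects the finite filtrations by degree of forms, and there are no forms of degree $>d$. It is therefore enough to treat the pairing of $\gr^p$ with $\gr^{d-p}$. Put $P=E\otimes\Omega^p_X$, so that $E^\vee\otimes\Omega_X^{d-p}=P^\vee\otimes\omega_X$. Using Lemma~\ref{l:c} on each chart we get
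$$
\gr^p\HH(E)=R\Gamma(\Xb_B,j_*P)[-p],\qquad
\gr^{d-p}\HH_c(E^\vee;M)=\RHom_{\Xb_B}(j_*P,\omega_{\Xb}\otimes M)[p-d].
$$
The pairing is evaluation followed by the Serre trace. Serre duality says that this trace makes $\omega_{\Xb}[d]\otimes-$ right adjoint to $R\Gamma(\Xb,-)$ on unbounded quasi-coherent complexes \cite{ne}. The adjunction is $k$-linear, so it passes to $B$-modules. Apply it to $j_*P$.
\end{pf}

\begin{cor}\label{c:fin}
Let $L$ be a field over $k$ and $V\in\M_X(L)$. For $\bullet=X,c,\partial$, the complex $\HH_\bullet(V;L)$ is perfect and $\HH_\bullet(V;M)\simeq\HH_\bullet(V;L)\otimes_LM$ for all $L$-modules $M$.
\end{cor}

\begin{pf}
A flat bundle on a smooth variety over a field has finite dimensional de Rham cohomology, by Bernstein's theorem \cite[Theorem~3.2.3]{htt}. This is the case $\bullet=X$. The case $c$ follows from Proposition~\ref{p:dual}, and the case $\partial$ from \eqref{e:triangle}.
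\end{pf}

\section{Infinitesimal properties of the moduli functors}

In this section we read off the deformation theory from \eqref{e:limit}. A functor on cdga is \emph{nilcomplete} if it commutes with Postnikov towers. It is \emph{infinitesimally cohesive} if it preserves fiber products of maps which are surjective on $\pi_0$ with nilpotent kernel. The latter property implies that it is infinitesimally cartesian.

\begin{prop}\label{p:inf}
The functors $\M_\bullet$ are nilcomplete and infinitesimally cohesive. For $E\in\M_\bullet(B)$ and $M$ connective, the space of lifts of $E$ to $B\oplus M$ is $|\HH_\bullet(\End E;M)[1]|$. The map $\R$ has a relative cotangent complex, whose value at $E\in\M_X(B)$ is $\HH(\End E)[2d-1]$.
\end{prop}

\begin{pf}
Being exact and lax monoidal, $\Lambda_i^\bullet$ preserves truncations, fiber products, surjections on $\pi_0$, nilpotent ideals and trivial square zero extensions. The Artin stack $\Vect$ is nilcomplete and infinitesimally cohesive, with tangent complex $\End(E)[1]$ at $E$. The first two assertions thus hold for each $\Vect\circ\Lambda^\bullet_i$, with $\End(E_i)\otimes_{\Lambda_i^\bullet B}\Lambda_i^\bullet M$ in place of $\HH_\bullet(\End E;M)$, and they pass to the limit \eqref{e:limit}.

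Relative derivations for $\R$ are then given by $|\HH_c(\End E;M)[1]|$. The trace makes $\End E$ self-dual, so by Proposition~\ref{p:dual} they are corepresented by $\HH(\End E)[2d-1]$. This module is bounded above, and its formation commutes with base change.
\end{pf}

\section{The Lagrangian structure}

In this section we recall the pointwise notion of non-degeneracy, construct the closed form, and prove Theorem~\ref{t:1}.

\subsection{Closed forms and their pairings}\label{s:forms}

Let $\Omega^*_B$ be the derived de Rham algebra of $B$. Write $\Omega_B^{[2,p]}$ for the total complex of $\Omega^2_B\to\dots\to\Omega^p_B$, with $\Omega^2_B=\wedge^2\LL_B$ unshifted. A \emph{closed $2$-form of degree $n$} on a functor $F$ is a natural map $F(B)\to|\lim_p\Omega^{[2,p]}_B[n]|$.

Suppose $F$ is infinitesimally cartesian, and let $\T$ be its tangent complex at a field valued point $x\in F(L)$. Let $P$ be a perfect $L$-complex in non-negative degrees. A map $v:P\to\T$ is the same as a lift of $x$ to $L\oplus P^\vee$. Evaluate the form on this lift and apply the tautological derivation $\LL_{L\oplus P^\vee}\to P^\vee$. The result is a map $\wedge^2P\to L[n]$.

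The pairs $(P,v)$ form a category with finite coproducts, hence a sifted one. Its colimit is $\T$, since any complex is recovered by stabilization from the functor it represents on such $P$. So these maps assemble into a pairing $\wedge^2\T\to L[n]$. The pairing of \cite[\S5.1]{pt} is natural in $(F,x)$ and is the usual one for artinian affine $F$, so it agrees with this one.

\begin{df}\label{d:lag}
Let $f:F\to F'$ be a map of infinitesimally cartesian functors with perfect tangent complexes at field valued points. A closed $2$-form $\omega$ of degree $n$ on $F'$ is \emph{symplectic} if its pairing is perfect at all such points. A null-homotopy of $f^*\omega$ is \emph{Lagrangian} if the induced pairing $\T_F\otimes_L\T_{F/F'}\to L[n-1]$ is perfect at all field valued points of $F$.
\end{df}

\subsection{Transgression of the trace form}

The invariant pairing $\tr(ab)$ on $\mathfrak{gl}_r$ underlies a canonical closed $2$-form $\omega_0$ of degree $2$ on $\Vect$ \cite[\S1.2]{ptvv}.

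\begin{lem}\label{l:trans}
There are natural maps
$$
c_\bullet:\M_\bullet(B)\longrightarrow\big|\lim_p\HH_\bullet(\Omega_B^{[2,p]})[2]\big| ,
$$
compatible with $\R$. At $E\in\M_\bullet(L)$, where $\T=\HH_\bullet(\End E;L)[1]$, the construction of Section~\ref{s:forms} turns $c_\bullet$ into the pairing $\tr(a\cup b):\wedge^2\T\to\HH_\bullet(L)[2]$, again compatibly with $\R$.
\end{lem}

\begin{pf}
Write $\Lambda_i=\Lambda_i^\bullet$. We may restrict to cofibrant $B$, so that $\Omega^*_B$ is the strict de Rham algebra. Applying $\Lambda_i$ in each bidegree gives a commutative bigraded algebra with two differentials, whose weight zero part is $\Lambda_iB$. Let $Q$ be a functorial cofibrant replacement. By the universal property of K\"ahler forms, $Q\Lambda_iB\to\Lambda_iB$ extends uniquely to a map
$$
\gamma_i:\Omega^*_{Q\Lambda_iB}\longrightarrow\Lambda_i(\Omega^*_B)
$$
of such algebras. It is strictly natural in $B$, $i$ and $\bullet$. As $\Lambda_i$ is additive, we get
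$$
\Vect(\Lambda_iB)\xrightarrow{\ \omega_0\ }\big|\lim_p\Omega^{[2,p]}_{Q\Lambda_iB}[2]\big|
\xrightarrow{\ \gamma_i\ }\big|\lim_p\Lambda_i(\Omega^{[2,p]}_B)[2]\big| .
$$
By \eqref{e:limit}, the limit over $i$ is the required map $c_\bullet$.

Now let $B=L\oplus P^\vee$, and consider the lift of $E$ given by $v:P\to\T$. Its $i$-th component is the lift of $E_i$ to $\Lambda_iB=\Lambda_iL\oplus\Lambda_iP^\vee$ classified by the component
$$
v_i\in\big|\End(E_i)\otimes_{\Lambda_iL}\Lambda_iP^\vee[1]\big|
$$
of $v$. The composite $\LL_{\Lambda_iB}\to\Lambda_i\LL_B\to\Lambda_iP^\vee$ is the tautological derivation of $\Lambda_iB$. Its restriction to the cotangent complex of $\Vect$ is $v_i$, by the definition of $v_i$. It therefore sends the $2$-form underlying $\omega_0$ to $\tr(v_iv_i)$. The limit over $i$ is $\tr(v\cup v)$ in $\HH_\bullet(\wedge^2P^\vee)[2]=\HH_\bullet(L)\otimes_L\wedge^2P^\vee[2]$. Each step is natural in $(P,v)$ and in $\bullet$, which proves the second assertion.
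\end{pf}

\begin{pf}[Proof of Theorem~\ref{t:1}]
Apply $\res$ to the complexes $\Omega_B^{[2,p]}$ and set $\omega=\res\circ\,c_\partial$. This is a closed $2$-form of degree $2+(1-2d)=3-2d$ on $\M_\partial$. Its pull-back to $\M_X$ is obtained from $c_X$ by restricting $\res$ to $\HH_X$. The null-homotopy of that restriction thus gives a null-homotopy $h$ of $\R^*\omega$. No choice has been made beyond $\Xb$, which enters the definition of the target.

Let $E\in\M_X(L)$. By Proposition~\ref{p:inf}, the tangent complexes at $E$ of $\M_X$, of $\M_\partial$ and of $\R$ are $\HH_\bullet(\End E;L)[1]$ for $\bullet=X,\partial,c$. They are perfect by Corollary~\ref{c:fin}. Lemma~\ref{l:trans} identifies the pairings of $c_X$ and $c_\partial$, together with the homotopy between them, with those given by $\tr(a\cup b)$. Passing to fibers, we find that $h$ induces
$$
\HH_X(\End E;L)[1]\otimes_L\HH_c(\End E;L)[1]\xrightarrow{\ \tr(a\cup b)\ }\HH_c(L)[2]\xrightarrow{\ \int\ }L[2-2d].
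$$
This is perfect by Proposition~\ref{p:dual}, so $h$ satisfies the Lagrangian condition.

What remains concerns the target alone. At any $W\in\M_\partial(L)$ the tangent complex is $\HH_\partial(\End W;L)[1]$, and the pairing of $\omega$ is $\res\tr(a\cup b)$. Both are perfect by Proposition~\ref{p:bdry} applied to $\End W$.
\end{pf}

\begin{rmk}
The proof applies without change to perfect complexes, with the form of \cite[Theorem~2.12]{ptvv} as $\omega_0$.
\end{rmk}

\section{Representability of the fibers}

In this section $D\neq\varnothing$ and $F=\Vect^\nabla_{V_\infty}(X)$. We first show that the restriction $F_0$ of $F$ to discrete algebras is a closed substack of an algebraic stack. Until Section~\ref{s:end}, all algebras and modules are discrete and nothing is derived. We use three standard facts.
\begin{enumerate}
\item[(a)] The finitely presented $B$-flat sheaves on $\Xb_B$ form an algebraic stack, locally of finite presentation, with affine diagonal \cite[Theorem~8.1]{ha}.
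\item[(b)] If $B$ is noetherian and $\mathcal F,\mathcal F'$ are coherent on $\Xb_B$, with $\mathcal F'$ flat over $B$, then $M\mapsto\Hom(\mathcal F,\mathcal F'\otimes_BM)$ is corepresented by a finite $B$-module \cite[7.7.8]{ega}.
\item[(c)] Let $t$ be a non-zero-divisor in a ring $C$ with completion $\widehat C$. Let $N_1$ be a $C[1/t]$-module and $N_2$ a $\widehat C$-module without $t$-torsion, with an isomorphism $N_1\otimes_C\widehat C\simeq N_2[1/t]$. Then the \emph{gluing} $N=N_1\times_{N_2[1/t]}N_2$ satisfies $N[1/t]=N_1$ and $N\otimes_C\widehat C=N_2$. It is finitely generated if $N_1$ and $N_2$ are \cite{bl}.
\end{enumerate}

\subsection{Framings of finite order}

A \emph{lattice} in $V_\infty$ is a system of finite $\hA$-submodules $\V(U)\subset V_\infty(U)$ which span $V_\infty(U)$ and are compatible with base change. Lattices exist over each chart. Given lattices $\V'$ over an open $Y\subset\Xb$ and $\V''$ over a Zariski chart $U$, we have $t^n\V''\subset\V'\subset t^{-n}\V''$ over $Y\cap U$ for some $n$. Extend $\V'/t^n\V''$ to a coherent subsheaf of $t^{-n}\V''/t^n\V''$ on $U$. Its preimage extends $\V'$ to $Y\cup U$. By induction, global lattices exist.

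Fix a lattice $\V$ which is the dual of a lattice in $V_\infty^\vee$, and put $\V_n=\V/t^n\V$. This is a coherent sheaf on $\Xb$. On a chart, $\V$ is the kernel of a map of finite free modules, so $\V_n$ embeds in some $(A/t^n)^N$. Hence
\begin{equation}\label{e:generic}
\text{a section of $\V_n\otimes M$ vanishing at the generic points of $D$ is zero.}
\end{equation}
Fix also $e\geq1$ with $\nabla\V\subset\V\otimes\Omega^1(eD)$. Since $e\geq 1$, the connection descends to each $\V_n$.

\begin{df}
Let $\G_n(B)$ be the groupoid of triples $(\E,\nabla,\alpha_n)$, where $\E$ is a finitely presented $B$-flat sheaf on $\Xb_B$, $\nabla:\E\to\E\otimes\Omega^1(eD)$ is a $B$-linear integrable connection, and $\alpha_n:\E\to\V_n\otimes B$ is a horizontal map inducing an isomorphism on $\E/t^n\E$.
\end{df}

Each $\G_n$ is an algebraic stack, locally of finite presentation, with affine diagonal. Indeed, a connection is a linear splitting of a sequence of principal parts, while integrability and horizontality are the vanishing of linear maps. By (b), these data are represented over the stack (a) by affine schemes of finite type. The remaining condition on $\alpha_n$ is open, because its target is flat and $\Xb$ is proper.

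\begin{lem}\label{l:glue}
There is a natural equivalence $F_0(B)\simeq\lim_n\G_n(B)$.
\end{lem}

\begin{pf}
On a chart write $A_B=A\otimes B$, $\hA_B=\hO_U(B)$ and
$$
\V_B=\V(U)\otimes_{\hA}\hA_B=\lim_n\,(\V_n(U)\otimes B).
$$
The $\hA_B$-module $\V_B$ is finitely presented and has no $t$-torsion. A point of $F_0(B)$ is a flat bundle $E$ on $X_B$ with compatible horizontal isomorphisms $\alpha:E\otimes_{A_B}\hA_B\simeq\V_B[1/t]$. Put
$$
\E=\ker\big(j_*E\xrightarrow{\ \alpha\ }(V_\infty/\V)\otimes B\big).
$$
On a chart, $\E$ is the gluing of $E$ and $\V_B$. By (c) it is finitely generated, $\E/t^n\E\simeq\V_n\otimes B$, and the displayed map is onto. So $\E$ is the kernel of a surjection of $B$-flat sheaves. It is therefore $B$-flat and compatible with base change. The kernel of a surjection $A_B^N\to\E$ is the gluing of the kernels of $A_B[1/t]^N\to E$ and $\hA_B^N\to\V_B$. Both are finitely generated, so $\E$ is finitely presented. As $\alpha$ is horizontal, $\nabla\E\subset\E\otimes\Omega^1(eD)$. We have obtained a point of $\lim_n\G_n(B)$.

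Conversely, take such a point. The sheaf $E=\E|_{X_B}$ is $B$-flat and its fibers are coherent sheaves with connection, so it is locally free. The $\alpha_n$ give a horizontal map $\alpha:\E\otimes_{A_B}\hA_B\to\V_B$ which is bijective modulo $t$. By Nakayama's lemma $\alpha$ is onto. Its kernel is finitely generated, and vanishes modulo $t$ since $\V_B$ has no $t$-torsion. Thus $\alpha$ is bijective, and $(E,\alpha)\in F_0(B)$. Finally, the sequence
$$
0\to A_B\to A_B[1/t]\oplus\hA_B\to\hA_B[1/t]\to0
$$
stays exact after tensoring with $\E$, because $\E[1/t]$ is flat. So $\E$ is the gluing of $E$ and $\V_B$, and the two constructions are mutually inverse.
\end{pf}

\subsection{Finite determinacy}\label{s:det}

The tower $\G_n$ is controlled by the following estimate. We write $\ord$ for the order of vanishing in $t$.

\begin{lem}\label{l:ode}
Let $K$ be a field of characteristic zero and $P=t^e\frac{d}{dt}+G$, with $G\in\Mat_N(K[[t]])$. There is an integer $c\geq0$ such that
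$$
\ord(Py)\leq\ord(y)+c
$$
for every $K$-vector space $M$ and every non-zero $y\in M[[t]]^N$ with $\ord(y)\geq c$.
\end{lem}

\begin{pf}
Consider differential operators in $\theta=t\frac{d}{dt}$ with coefficients in $K((t))$. Row vectors of such operators, modulo the left module generated by the rows of $P$, form a finite dimensional $K((t))$-vector space. So the class of the $l$-th basis vector is killed by a non-zero operator $L_l$. This means that $L_ly_l=S_lPy$ for all $M$ and $y$, for some row of operators $S_l$.

After multiplying by a power of $t$ we have $L_l=\sum_{q\geq0}t^qb_{l,q}(\theta)$, with polynomials $b_{l,q}$ and $b_{l,0}\neq0$. Take $c$ larger than the integer roots of all $b_{l,0}$, and than the pole orders of the coefficients of all $S_l$. Choose $l$ with $\ord(y_l)=\ord(y)=n\geq c$. Then $b_{l,0}(n)\neq0$, so $n=\ord(L_ly_l)=\ord(S_lPy)\geq\ord(Py)-c$.
\end{pf}

\begin{lem}\label{l:rigid}
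There is an integer $m\geq 1$ with the following property. For every $B$, every $(\E,\nabla,\alpha_m)\in\G_m(B)$ and every $B$-module $M$, a compatible system of horizontal maps $\phi_n:\E\to\V_n\otimes M$ with $\phi_m=0$ is zero.
\end{lem}

\begin{pf}
By \eqref{e:generic} it suffices to work at each of the finitely many generic points $\eta$ of $D$. Choose a vector field $\partial$ near $\eta$ with $\partial t=1$. The completed local ring at $\eta$ is $K[[t]]$, where $K$ is the kernel of $\partial$, and $\partial=\frac{d}{dt}$. Localize all sheaves at $\eta$ and complete them along $t$. The field $\delta=t^e\partial$ acts on $\V$ and $\E$ through the connections.

The $K[[t]]$-module $\V$ is free. Choose a basis $v=(v_1,\dots,v_r)$ and write $\delta v=v\Gamma$. Let $c$ be the constant of Lemma~\ref{l:ode} for the operator $Y\mapsto\delta Y+[\Gamma,Y]$ on $r\times r$ matrices, and take $m>c$. This choice depends only on $(\V,\nabla)$.

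Lift $v$ through $\alpha_m$ to elements $w=(w_1,\dots,w_r)$ of $\E$. They generate $\E$ over $(K\otimes B)[[t]]$, by completeness. Since $\alpha_m$ is horizontal, $\delta w=w(\Gamma+t^m\Gamma')$ for some matrix $\Gamma'$ over this ring. Write $\phi(w)=vY$, where $Y$ has entries in $(K\otimes M)[[t]]$ and $\ord(Y)\geq m$. Horizontality of $\phi$ gives
$$
\delta Y+[\Gamma,Y]=t^m\,Y\Gamma'.
$$
If $Y\neq0$, the left side has order at most $\ord(Y)+c$, and the right side has order at least $\ord(Y)+m$. Hence $Y=0$.
\end{pf}

\begin{prop}\label{p:closed}
For $m$ as in Lemma~\ref{l:rigid}, the map $F_0\to\G_m$ is a closed immersion.
\end{prop}

\begin{pf}
Let $(\E,\nabla,\alpha_m)\in\G_m(B)$, with $B$ of finite type. By Lemma~\ref{l:glue}, a lift to $F_0$ over a $B$-algebra $B'$ is a compatible system of horizontal maps $\alpha_n:\E_{B'}\to\V_n\otimes B'$ prolonging $\alpha_m$, each inducing an isomorphism on $\E_{B'}/t^n$. This last condition is automatic. Indeed, on the graded pieces of the $t$-adic filtrations the composite
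$$
\E_{B'}/t\twoheadrightarrow t^q\E_{B'}/t^{q+1}\longrightarrow(t^q\V/t^{q+1})\otimes B'\simeq\V_1\otimes B'
$$
is the isomorphism $\alpha_1$, so both arrows are bijective.

The horizontal maps $\E\to\V_n\otimes M$ form the kernel of a natural map
$$
\Hom(\E,\V_n\otimes M)\longrightarrow\Hom(\E,\V_n\otimes\Omega^1(eD)\otimes M).
$$
By (b), they are therefore corepresented by a $B$-module $Q_n$. Compatible systems are corepresented by $Q=\colim_nQ_n$. Lemma~\ref{l:rigid} says that $\Hom_B(Q,M)\to\Hom_B(Q_m,M)$ is injective for all $M$, so $Q_m\to Q$ is onto.

Now $\alpha_m$ is a linear form $a:Q_m\to B$. It prolongs over $B'$ exactly when the ideal $a(\ker(Q_m\to Q))$ maps to zero in $B'$, and then it prolongs uniquely. The fiber product $F_0\times_{\G_m}\Spec B$ is thus the closed subscheme defined by this ideal.
\end{pf}

\subsection{The derived structure}\label{s:end}

\begin{pf}[Proof of Theorem~\ref{t:2}]
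By Proposition~\ref{p:closed}, $F_0$ is an algebraic stack, locally of finite presentation, with affine diagonal. Choose a connected Zariski chart $U$ meeting $D$. For discrete $B$, the map $\OO^X_U(B)\to\OO_U^\partial(B)$ is injective by Krull's intersection theorem. An automorphism of a framed bundle is therefore the identity on $U^\circ_B$, which is schematically dense in $X_B$. So $F_0$ is an algebraic space.

By Proposition~\ref{p:inf}, $F$ is nilcomplete and infinitesimally cohesive, and has a cotangent complex $\LL$. We show that $\LL$ is perfect at each $(E,\alpha)\in F(B)$. Proposition~\ref{p:dual} and the framing give a fiber sequence
$$
\RHom_B(\LL,M)[-1]\longrightarrow\HH(\End E)\otimes_BM\longrightarrow\HH_\partial(\End V_\infty;M).
$$
We may assume $B\neq0$, so that $F$ has a point $(V,\beta)$ over some field $L$. A $k$-linear retraction $L\to k$ makes the third term a natural retract of
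$$
\HH_\partial(\End V_\infty;L\otimes M)\simeq\HH_\partial(\End V;L\otimes M).
$$
By Corollary~\ref{c:fin} it commutes with direct sums in $M$. So does the second term, hence the first. Thus $\LL$ is compact, that is, perfect.

We conclude with two general facts. A nilcomplete, infinitesimally cohesive functor which has a cotangent complex, and whose restriction to discrete algebras is an algebraic space, is a derived algebraic space (\cite[Theorem~18.1.0.2]{sag}; see also \cite[Appendix~C]{hag}). A cdga with $\pi_0$ of finite type and perfect cotangent complex is homotopically of finite presentation \cite[Theorem~7.4.3.18]{lu}. So $F$ is a derived algebraic space locally of finite presentation. Its diagonal is affine because that of $F_0$ is.

Such a space satisfies all the conditions of \cite[Definition~A.2]{pt}. Those on the diagonal and on infinitesimal theory have just been checked. Integrability over complete local rings holds for every quasi-separated algebraic space, and an \'etale atlas is smooth and dominant.
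\end{pf}

\appendix

\section{Flat bundles on the boundary which need not extend}

Corollary~\ref{c:fin}, like \cite[Corollary~5.9]{pt}, only covers flat bundles on $\fb X$ which come from $X$. In this appendix we treat all of them. The result is not needed for the Lagrangian condition itself, nor for Theorem~\ref{t:2}.

\begin{prop}\label{p:bdry}
Let $L$ be a field over $k$ and $W\in\M_\partial(L)$. Then $\HH_\partial(W;L)$ is perfect, and $\res(a\cup b)$ is a perfect pairing $\HH_\partial(W;L)\otimes_L\HH_\partial(W^\vee;L)\to L[1-2d]$.
\end{prop}

We use the Bernstein functional equation in the form proved by Mebkhout and Narv\'aez-Macarro \cite[\S1.1 and Th\'eor\`eme~3.1.1]{mn}. Let $C$ be a regular noetherian $L$-algebra whose maximal ideals have height $d$ and residue field algebraic over $L$. Suppose it has elements $x_1,\dots,x_d$ and derivations $\partial_1,\dots,\partial_d$ with $\partial_px_q=\delta_{pq}$. Then $\D_C=C\langle\partial_1,\dots,\partial_d\rangle$ is noetherian of finite global dimension. Moreover, every element $w$ of a finite $C[1/t]$-module with integrable connection satisfies an equation
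$$
b(s)\,t^sw=P(s)\,t^{s+1}w,\qquad 0\neq b\in L[s],\quad P\in\D_C[s].
$$
Specializing $s$ to large negative integers shows that such a module is finitely generated over $\D_C$.

\medskip

\begin{pf}[Proof of the proposition]
Extend the scalars of $\Xb$ and of its charts to $L$. Each non-zero $\hA$ satisfies the hypotheses above, since $t$ lies in its Jacobson radical. We work in the limit, over charts, of the derived categories of $\D_{\hA}$-modules. Write $\hO$ for the unit, and put
$$
\mathcal K=\hO[1/t],\qquad\mathcal Q=\mathcal K/\hO=\OO(*D)/\OO,\qquad H(N)=\RHom(\hO,N)=\lim_U\DR(N_U).
$$
Then $\HH_\partial(W;L)=H(W)$ and $\HH_\partial(W^\vee;L)=\RHom(W,\mathcal K)$, and cup product is composition. By construction $\res$ is, up to sign, the map $H(\mathcal K)\to H(\mathcal Q)\to R\Gamma(\Xb,\Omega^*_{\Xb})[1]\to L[1-2d]$.

The objects $W$ and $W^\vee$ are coherent by the theorem just quoted. On bounded coherent complexes we have the usual involutive duality $\mathbb D$ of $\D$-modules, which satisfies $\RHom(\mathbb DN,N')=H(N\otimes^{\mathbb L}_{\hO}N')$. Put $W_!=\mathbb D(W^\vee)$. The identity of $W$ defines a map $W_!\to W$ which is an equivalence after inverting $t$. Its cone $T$ is bounded and coherent, with $t$-power torsion cohomology.

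Since $t$ is invertible on $W$ and $W^\vee$, while $\hO$ is complete and $\mathcal Q$ is torsion, we have
$$
H(W_!)=\RHom(W^\vee,\hO)=0,\qquad\RHom(W,\hO)=0,\qquad\RHom(W_!,\mathcal Q)=H(W^\vee\otimes^{\mathbb L}\mathcal Q)=0.
$$
This gives equivalences, compatible with composition,
$$
H(W)\simeq H(T),\qquad\RHom(W,\mathcal K)\simeq\RHom(W,\mathcal Q)\simeq\RHom(T,\mathcal Q).
$$
Torsion complexes over $\D_{\hA}$ and over $\D_U$ are the same thing, because $\hA\otimes_A-$ is exact and fixes torsion modules. So $T$ is a bounded coherent complex of $\D_{\Xb}$-modules supported on $D$, and $\RHom(T,\mathcal Q)=\RHom_{\D_{\Xb}}(T,\OO)[1]$. Up to shift and sign, our pairing has become
$$
\RHom_{\D_{\Xb}}(\OO,T)\otimes_L\RHom_{\D_{\Xb}}(T,\OO)\longrightarrow R\Gamma(\Xb,\Omega^*_{\Xb})\longrightarrow L[-2d].
$$
This is a perfect pairing of perfect complexes for every bounded coherent $T$. Indeed, for $T=\D_{\Xb}\otimes P$ with $P$ a vector bundle, it is Serre duality between $R\Gamma(\Xb,\omega_{\Xb}\otimes P)[-d]$ and $R\Gamma(\Xb,P^\vee)$. These induced modules generate the bounded coherent complexes under shifts, cones and retracts.
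\end{pf}

\end{document}
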